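\documentclass[leqno,12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\op}{\mathrm{op}}
\newcommand{\vol}{\mathrm{vol}}

\begin{document}

\title[The sharp curvature bound over the cylinder]
{An elementary proof of the sharp curvature bound for ASD connections over the cylinder}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Tsukamoto's sharp lower bound for the curvature of a non-flat
ASD connection on $\mathbb{R}\times S^3$. It needs neither gauge patching nor elliptic theory.
\end{abstract}

\maketitle

\section{Introduction}\label{section: introduction}

This note shows that Tsukamoto's curvature bound \cite{Tsukamoto} for anti-self-dual (ASD)
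connections over the cylinder follows from Stokes' theorem and the Cauchy--Schwarz inequality,
applied in a single gauge.

We use the normalizations of \cite{Tsukamoto}.
The cylinder $X:=\mathbb{R}\times S^3$ is the Riemannian product of the line and the unit sphere.
We orient it by the conformal map $(t,\theta)\mapsto e^t\theta$ onto $\mathbb{R}^4\setminus\{0\}$.
The group $SU(2)$ is the unit sphere of the quaternions $\mathbb{H}$, and $i,j,k$ form an
orthonormal basis of $su(2)=\mathrm{Im}\,\mathbb{H}$.
For a smooth connection $A$ on $E:=X\times SU(2)$ and a point $p\in X$, write $|F_{A,p}|_\op$ and
$|F_{A,p}|$ for the operator norm and the Hilbert--Schmidt norm of the curvature
$F_{A,p}:\Lambda^2(T_pX)\to su(2)$. They satisfy
\[ |F_{A,p}|_\op\leq |F_{A,p}|\leq \sqrt{3}\,|F_{A,p}|_\op. \]
Put $\norm{F_A}_\op:=\sup_{p\in X}|F_{A,p}|_\op$. The energy of $A$ is allowed to be infinite.

\begin{theorem}[Tsukamoto {\cite[Theorem 1.1]{Tsukamoto}}]\label{main theorem}
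Every non-flat ASD connection $A$ on $E$ satisfies $\norm{F_A}_\op\geq 1/\sqrt{2}$,
and equality holds for some such $A$.
\end{theorem}

As in \cite{Tsukamoto}, the second assertion is checked on the BPST instanton \cite{BPST}.

\begin{example}\label{example: BPST}
The connection $\mathrm{Im}(\bar{x}\,dx)/(1+|x|^2)$ on $\mathbb{H}=\mathbb{R}^4$ has curvature
\[ \frac{d\bar{x}\wedge dx}{(1+|x|^2)^2}
 =\frac{2\{i(dx_{12}-dx_{34})+j(dx_{13}+dx_{24})+k(dx_{14}-dx_{23})\}}{(1+|x|^2)^2}, \]
where $dx_{\mu\nu}:=dx_\mu\wedge dx_\nu$.
The three real $2$-forms in the numerator are ASD, mutually orthogonal and of length $\sqrt{2}$.
So the Euclidean operator norm is $2\sqrt{2}/(1+|x|^2)^2$.
Pulling back by $(t,\theta)\mapsto e^t\theta$ multiplies this norm by $e^{2t}$ and gives an
ASD connection $A$ on $E$ with
\[ |F_{A,(t,\theta)}|_\op=\frac{1}{\sqrt{2}\cosh^2 t},\qquad \norm{F_A}_\op=\frac{1}{\sqrt{2}}. \]
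\end{example}

Tsukamoto modeled Theorem \ref{main theorem} on a theorem of Lehto \cite{Lehto} about holomorphic
maps $\mathbb{C}^*\to\mathbb{C}P^1$, following a homotopy argument of Gromov \cite{Gromov}
discussed by Eremenko \cite{Eremenko}.
His is the only earlier proof we know.
(The Bochner method gives a gap for all Yang--Mills connections over $X$, but with a threshold
equal to half the BPST value; see Vieira \cite{Vieira}.)
He first proves a holonomy estimate for loops made of two meridians of $S^3$.
It shows that the transition function between the exponential gauges at the two poles omits $-1$.
He then patches these gauges by cutting off the logarithm of the transition function, bounds the
resulting connection matrix, and deduces from the Chern--Simons formula that the energy is finite.
To show that the energy is zero he applies the exponential decay theorem for finite energy instantons
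\cite[Theorem 4.2]{Donaldson}, which rests on Uhlenbeck's gauge fixing and elliptic estimates.

We keep three ideas from \cite{Tsukamoto}: parallel transport along meridians, the omitted value
$-1$, and the Chern--Simons form.
The change is that we work on $\mathbb{R}\times[0,\pi]\times S^2$, the domain of polar coordinates.
There one gauge is defined everywhere and nothing has to be patched.
In this gauge the boundary terms are \emph{quadratic} in the integrals of $|F_A|_\op\sin r$ along
meridians. Since $\sin^2 r$ is the volume density of $S^3$, they are bounded by the derivative of
the energy, and this makes the decay theorem unnecessary.
The ASD equation enters only through pointwise linear algebra.

Bounding a Chern--Simons term by the derivative of the energy is a familiar device when the
curvature is small \cite[Section 4.2]{Donaldson}.
Our estimate is close in form to Wehrheim's isoperimetric inequality for short paths of connections
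over a surface \cite[Lemma 1.8]{Wehrheim}.
The point here is that such a bound can be checked by hand all the way up to the sharp threshold.
The proof below does not use any of these results.

\section{Preliminaries: A gauge along the meridians}\label{section: preliminaries}

Let $A$ be an ASD connection on $E$.
Let $S^2\subset\mathbb{R}^3$ be the unit sphere, with area element $dv$, and consider
\[ \Phi:Y:=\mathbb{R}\times[0,\pi]\times S^2\to X,\qquad
   \Phi(t,r,v):=\bigl(t,(\cos r,\,v\sin r)\bigr). \]
This map collapses the faces $\{r=0\}$ and $\{r=\pi\}$ onto the lines $\mathbb{R}\times\{N\}$ and
$\mathbb{R}\times\{S\}$, where $N$ and $S$ are the poles of $S^3$.
It takes the interior of $Y$ diffeomorphically onto the rest of $X$, and we orient $Y$ accordingly.
Then $\Phi^*d\vol=\sin^2 r\,dt\,dr\,dv$.
We call the curves $r\mapsto\Phi(t,r,v)$ meridians.

Choose $v_0\in S^2$ and a parallel section $\sigma(t)$ of $E$ over $\mathbb{R}\times\{S\}$.
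For each $t$, parallel transport $\sigma(t)$ back to $(t,N)$ along the meridian given by $v_0$,
and from there forward along every meridian.
Solutions of an ODE depend smoothly on parameters, so this defines a section $s$ of $\Phi^*E$
which is smooth on all of $Y$, including the boundary.
At $r=\pi$ we have
\[ s(t,\pi,v)=\sigma(t)h(t,v),\qquad h(t,v_0)=1, \]
for a smooth map $h:\mathbb{R}\times S^2\to SU(2)$.
Let $a$ be the connection matrix of $\Phi^*A$ with respect to $s$. It has three properties.
\begin{enumerate}
\item[(i)] $a(\partial_r)=0$, because $s$ is parallel along the meridians.
\item[(ii)] The restriction of $a$ to $\{r=0\}$ is pulled back from $\mathbb{R}$, because
$s(t,0,v)$ does not depend on $v$.
\item[(iii)] The restriction of $a$ to $\{r=\pi\}$ is $h^{-1}dh$, because $\sigma$ is parallel.
\end{enumerate}

Define
\[ f(t,r,v):=\frac{\sin r}{\sqrt{2}}\,|F_{A,\Phi(t,r,v)}|_\op,\qquad
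   m(t,v):=\int_0^\pi f(t,r,v)\,dr. \]
The Cauchy--Schwarz inequality gives $m^2\leq\pi\int_0^\pi f^2\,dr$, and therefore
\begin{equation}\label{eq: Cauchy-Schwarz}
 \int_{S^2}m(t,v)^2\,dv\leq\frac{\pi}{2}\int_{\{t\}\times S^3}|F_A|^2\,d\vol_{S^3}.
\end{equation}

\begin{lemma}\label{lemma: gauge estimate}
For every $(t,r,v)\in Y$ and every unit vector $w\in T_vS^2$,
\[ |\partial_r a(w)|\leq f(t,r,v),\qquad |a(w)|\leq m(t,v),\qquad |dh(w)|\leq m(t,v). \]
\end{lemma}

\begin{proof}
The bivector $\xi:=\Phi_*\partial_r\wedge\Phi_*w$ has length $\sin r$.
It is decomposable, hence orthogonal to $*\xi$.
By (i) and the ASD equation,
\[ |\partial_r a(w)|=|F_a(\partial_r,w)|=|F_A(\xi)|=\tfrac{1}{2}|F_A(\xi-*\xi)|
   \leq\frac{\sin r}{\sqrt{2}}\,|F_A|_\op=f. \]
By (ii), $a(w)=0$ at $r=0$, so integration in $r$ gives the second inequality.
By (iii), the third is the second at $r=\pi$.
\end{proof}

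\section{Proof of Theorem \ref{main theorem}}\label{section: proof}

In view of Example \ref{example: BPST}, it remains to show that an ASD connection $A$ with
$\kappa:=\sqrt{2}\norm{F_A}_\op<1$ is flat.
Take $a$, $h$, $f$ and $m$ as in Section \ref{section: preliminaries}.

Since $\int_0^\pi\sin r\,dr=2$, we have $m\leq\kappa$.
By Lemma \ref{lemma: gauge estimate}, each map $h(t,\cdot):S^2\to SU(2)$ is $\kappa$-Lipschitz for
the geodesic distances. It sends $v_0$ to $1$, and $S^2$ has diameter $\pi$.
So $h$ takes its values in the closed ball $K$ of radius $\kappa\pi<\pi$ about $1$.
This is a compact subset of $SU(2)\setminus\{-1\}$.

The Chern--Simons form $cs(a):=\mathrm{Re}\,(a\wedge da+\frac{2}{3}a\wedge a\wedge a)$ satisfies
\[ d\,cs(a)=\mathrm{Re}\,(F_a\wedge F_a)=\Phi^*\bigl(|F_A|^2d\vol\bigr), \]
where the second equality is the ASD equation. For $R>0$, Stokes' theorem gives
\[ J(R):=\int_{[-R,R]\times S^3}|F_A|^2\,d\vol
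   =\int_{\partial([-R,R]\times[0,\pi]\times S^2)}cs(a). \]
We bound the contribution of each face by a multiple of
\[ M(R):=\int_{S^2}\bigl(m(R,v)^2+m(-R,v)^2\bigr)\,dv. \]

\emph{The face $r=0$.} Here $cs(a)$ restricts to zero by (ii).

\emph{The faces $t=\pm R$.}
By (i), and because $S^2$ has no non-zero $3$-forms, $cs(a)$ restricts to
$\mathrm{Re}\,(a\wedge dr\wedge\partial_r a)$.
For an orthonormal basis $w_1,w_2$ of $T_vS^2$, Lemma \ref{lemma: gauge estimate} gives
\[ |cs(a)(\partial_r,w_1,w_2)|
   \leq|a(w_1)|\,|\partial_r a(w_2)|+|a(w_2)|\,|\partial_r a(w_1)|\leq 2mf. \]
Since $\int_0^\pi f\,dr=m$, these two faces together contribute at most $2M(R)$.

\emph{The face $r=\pi$.}
By (iii), $cs(a)$ restricts to $h^*\Omega$, where the $3$-form $\Omega:=cs(g^{-1}dg)$ on $SU(2)$
is built from the Maurer--Cartan form $g^{-1}dg$.
Being of top degree, $\Omega$ is closed.
So $\Omega=d\beta$ for a smooth $2$-form $\beta$ on $SU(2)\setminus\{-1\}\cong\mathbb{R}^3$.
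Put $b:=\max_K|\beta|$. By Stokes' theorem and Lemma \ref{lemma: gauge estimate},
\[ \left|\int_{[-R,R]\times S^2}h^*\Omega\right|
   =\left|\int_{\{R\}\times S^2}h^*\beta-\int_{\{-R\}\times S^2}h^*\beta\right|\leq b\,M(R). \]

Adding the contributions, we get $J(R)\leq(2+b)M(R)$.
By (\ref{eq: Cauchy-Schwarz}), $M(R)\leq\frac{\pi}{2}J'(R)$.
Hence, with $C:=\pi(2+b)/2$,
\begin{equation}\label{eq: differential inequality}
 J(R)\leq C\,J'(R)\qquad(R>0).
\end{equation}
The curvature is bounded, so $J'$ is bounded, and by (\ref{eq: differential inequality}) so is $J$.
Thus the non-negative function $e^{-R/C}J(R)$ tends to $0$ as $R\to\infty$.
By (\ref{eq: differential inequality}) it is also non-decreasing, so it vanishes identically.
Therefore $F_A=0$. \qed

\end{document}
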